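# The all-ones sandpile on a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recurrent sandpile on a square grid that is equivalent to the configuration with one grain at every site. It resembles a Sierpinski gasket whose patches are filled with periodic patterns. We determine this sandpile exactly for every side length $n$. It follows that the defects in each patch are one-dimensional, and that there are none when $n$ is a power of three. This solves two problems of Pegden and Smart.

## 1. Introduction

The abelian sandpile of Bak, Tang and Wiesenfeld [1] is a rule for moving grains on $\mathbb Z^2$. A site holding at least four grains may topple, passing one grain to each neighbor. On a finite set of sites, where grains that leave are discarded, toppling always ends, and the outcome does not depend on the order of the topplings [5].

Let $\Omega=(0,1)^2$ and put one grain on every lattice point of $n\Omega$. Repeatedly send in one grain along every edge entering $n\Omega$, stabilizing each time. The configuration eventually stops changing. Its final value is the recurrent representative of the all-ones configuration. It equals $1+\Delta u_n$, where $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ and $u_n:\mathbb Z^2\to\mathbb Z$ is the pointwise least function with
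$$\Delta u_n\le 2\ \text{ in } n\Omega,\qquad u_n\ge 0\ \text{ outside } n\Omega. \tag{1}$$

Say that a pattern $P:\mathbb Z^2\to\mathbb Z$ *$r$-matches* $\Delta u_n$ at $x$ if some translate of $P$ agrees with $\Delta u_n$ on the ball $B_r(x)$. Building on their work with Levine [7, 8], Pegden and Smart [10, Theorem 1] found disjoint open sets $\Omega_k$, filling $\Omega$ up to measure zero, and doubly periodic patterns $P_k$ with the following property. For some constants $L$ and $\alpha$, the pattern $P_k$ $r$-matches $\Delta u_n$ at a fraction $1-L^kn^{-\alpha/4}r^{1/2}$ of the sites of $n\Omega_k$.

They posed two open problems. The first is to improve this fraction to $1-L^kn^{-1}r$, which corresponds to one-dimensional defects. The second is to show that when $n$ is a power of three, all patches above a constant size are free of defects. We solve both. The following is a weak form of Theorem 4.3, which gives $\Delta u_n$ at every site.

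**Theorem.** *There is a constant $C$ such that, for all $k$ and all $1<r<n$, the pattern $P_k$ $r$-matches $\Delta u_n$ at all but a fraction $Ck^Cr/n$ of the sites of $n\Omega_k$. If $n$ is a power of three, then no patch has a defect.*

Our proof shares a maximum principle with Melchionna [9], who studied the sandpile identity on an ellipse. He chooses the domain to fit a single pattern, so that the odometers of the sandpile and of the pattern nearly agree on the boundary. The maximum principle for recurrent functions then carries this agreement inside. We cut the square into domains that fit their patterns exactly. The boundary terms cancel, and the same maximum principle gives an equality.

The shape of the decomposition was found by Caracciolo, Paoletti and Sportiello [4], in an axiomatic model of square-triangle tilings. Their description includes the ternary digits in $\{1,2,3\}$, the three bands in a patch, and the triangle where the bands meet. That note contains no proofs and defers the passage to lattice sandpiles. The construction of a tile from two copies of each of three earlier tiles is due to Levine, Pegden and Smart [8], and we rederive it in the form we need. Our contribution is a calculus of weighted paths, which identifies the class of the glued configuration, together with a proof that this configuration is recurrent.

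Section 2 introduces weighted paths and constructs the tiles. Section 3 builds a candidate solution of (1). Section 4 proves the main result and extends the exact formula to rectangles.

## 2. Preliminaries

### 2.1. Weighted paths

Identify $\mathbb Z^2$ with $\mathbb Z[i]$. For $z=a+bi$ write $[z]=X^aY^b$, and identify a finitely supported function $f$ with the Laurent polynomial $\sum f(z)[z]$. The Laplacian is then multiplication by
$$\Delta=X+X^{-1}+Y+Y^{-1}-4.$$
As a quadratic in $X$, the polynomial $XY\Delta$ has coprime coefficients and nonsquare discriminant $(Y-1)^2(Y^2-6Y+1)$. Hence $\Delta$ is prime. Let $K$ be the fraction field of $\mathbb Z[X^{\pm1},Y^{\pm1}]/(\Delta)$. Translations and coordinate reflections of $\mathbb Z^2$ act on $K$.

A *weighted path* $g$ is a possibly empty word in the steps $\pm1,\pm i$, together with a weight $\varphi(g)\in K$. Its displacement is denoted $z(g)$. There are three operations.

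- The product $gh$ is the concatenation, with weight $\varphi(g)+[z(g)]\varphi(h)$.
- The inverse $g^{-1}$ is $g$ run backwards, with weight $-[-z(g)]\varphi(g)$.
- The reflection $\bar g$ is obtained by applying $z\mapsto -z$ to the steps and to the weight.

Call $g$ a *palindrome* if $\bar g=g^{-1}$. In that case $\bar h^{-1}gh$ is a palindrome for every $h$.

Write $g\simeq h$ if $g$ and $h$ have the same displacement, the same weight, and the same net number of crossings of every edge. The classes form a group. The classes of closed paths, which we call *loops*, form an abelian subgroup, written additively. Conjugation by $g$ translates a loop by $z(g)$.

Let $\langle\varphi\rangle$ be the empty word with weight $\varphi$, and put $\varepsilon=\langle1/3\rangle$. A translate of $\varepsilon^3$ is called a *hole*. It will represent one missing grain.

### 2.2. Triples

Indices $j$ are taken modulo 3. Given weighted paths $(x_j,y_j)_{j=1,2,3}$, put
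$$S_j=x_{j-1}y_{j+1},\qquad R_j=y_{j-1}\varepsilon\bar x_{j+1},\qquad T_j=x_jy_j\varepsilon^{-1}\bar x_j\bar y_j\varepsilon^{-1}.$$

**Definition 2.1.** Let $\mathbf w$ be the step $-1$ with weight $0$. Let $\mathbf s$ be the step $-i$ with weight $\theta=\frac{1+XY}{Y(1-X)}$. The *root triple* is
$$x_1=\varepsilon^{-1}\mathbf w,\quad y_1=\mathbf s\varepsilon^{-1},\quad x_2=\varepsilon\langle\tfrac1{Y-1}\rangle,\quad y_2=x_3=1,\quad y_3=\varepsilon\langle\tfrac X{1-X}\rangle.$$
The *child* $\tau_j$ of $\tau$ is obtained by replacing $(x_j,y_j)$ with
$$x_j'=S_{j+1}\varepsilon^{-1}y_{j+1}^{-1},\qquad y_j'=R_{j+1}\bar x_{j+1}^{-1}.$$
A *triple* is the root or one of its descendants.

**Proposition 2.2.** *In every triple, all $S_j$ and $R_j$ are palindromes. Moreover $z(x_j)=(1-i)p_j$ and $z(y_j)=(1+i)p_j$ for some $p_j\in\mathbb C$.*

*Proof.* A path of at most one step is a palindrome exactly when $\varphi+[z]\bar\varphi=0$. This holds for $\mathbf w$ and $\mathbf s$, and also for $\mathbf w'=\mathbf w\langle\frac X{1-X}\rangle$ and $\mathbf s'=\langle\frac1{Y-1}\rangle\mathbf s$. At the root,
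$$S_1=1,\quad S_2=\varepsilon^{-1}\mathbf w'\varepsilon,\quad S_3=\varepsilon\mathbf s'\varepsilon^{-1},\quad R_1=\langle1+\tfrac X{1-X}+\tfrac Y{1-Y}\rangle,\quad R_2=\mathbf s,\quad R_3=\bar{\mathbf w}.$$
All six are palindromes. We take $p_1=-(1+i)/2$ and $p_2=p_3=0$.

If the claim holds for $\tau$, then
$$x_j'=\bar y_{j-1}^{-1}R_{j-1}^{-1},\qquad y_j'=x_{j-1}^{-1}\varepsilon^{-1}S_{j-1}. \tag{2}$$
In $\tau_3$ the paths $S_3,R_3$ are unchanged, while $S_1,S_2,R_1,R_2$ become
$$\bar y_2^{-1}R_2^{-1}y_2,\qquad x_1R_1\bar x_1^{-1},\qquad x_2^{-1}\varepsilon^{-1}S_2\varepsilon\bar x_2,\qquad y_1\varepsilon\bar S_1\varepsilon^{-1}\bar y_1^{-1}.$$
These are palindromes, and we can take $p_3'=p_3+i(p_2-p_1)$. The other children follow by cyclic symmetry. ∎

We say that $T_j$ is *marked* at its starting point. At the root, $T_1$ is the boundary of a unit cell and has weight $-1-(XY)^{-1}+\theta(1-X)/X=0$. The loops $T_2,T_3$ have empty words and weight $-1$. We call such loops *null*, and all other $T_j$ *proper*. A triple with two null loops is *diagonal*. The diagonal triples are the root and its iterated first children.

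The new loop of $\tau_3$ is
$$Q=S_1\varepsilon^{-1}S_3^{-1}\varepsilon^{-1}S_2\varepsilon^{-1}S_1^{-1}\varepsilon^{-1}S_3\varepsilon^{-1}S_2^{-1}\varepsilon^{-1}. \tag{3}$$
The new loops of $\tau_1$ and $\tau_2$ are cyclic rotations of it. We regard them as one loop $Q=Q(\tau)$ with three marks, the *$j$-mark* being its starting point in $\tau_j$. Put
$$e_j=\varepsilon^{-1}S_{j-1}\varepsilon^{-1}S_{j+1}^{-1},\qquad s_j=z(e_j),\qquad\sigma_j=z(S_j).$$
Read from its $(j+1)$-mark, $Q$ is equivalent to $e_je_{j+1}e_{j+2}$. Proposition 2.2 gives
$$s_1+s_2+s_3=0,\qquad \sigma_j=2p_j+is_j,\qquad z(R_j)=i\sigma_j.$$
Let $\mathcal L$ be the lattice generated by the vectors $is_j$.

### 2.3. Tiles

For $F\subset\mathbb Z^2$, let $\operatorname{out}_F(x)$ be the number of neighbors of $x$ outside $F$.

**Proposition 2.3.** *For every triple $\tau$, the loop $Q$ is a simple counterclockwise curve. Denote the closed region it bounds by $Q$ as well. The weight of $Q$ is the image in $K$ of an integer-valued function $D_Q\ge0$ supported in the interior of $Q$, and the following hold.*

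1. *The translates of $Q$ by $\mathcal L$ tile the plane, and $Q$ touches each $Q+is_j$.*
2. *If $F$ misses $\partial Q$ and $\operatorname{out}_F\le D_Q$ on $F\cap Q$, then $F$ misses $Q$.*
3. *If $\tau$ is not the root and $T_0$ is the loop that was replaced in forming $\tau$, then the areas satisfy $|Q|=2(|T_1|+|T_2|+|T_3|)-|T_0|$.*

We call translates of the $T_j$ *tiles*. The root cell has $D=0$. A null tile is a point, at which $D=-1$.

*Proof.* We use induction on the generation of $\tau$.

**Step 1: an identity.** Suppose $\tau$ is not the root. Relabel cyclically so that $(x_3,y_3)$ is its new pair, and call the replaced pair $(x_0,y_0)$. In this proof the index $0$ is distinct from $3$. Put $H_j=y_j\varepsilon^{-1}\bar x_j$. By (3), $Q$ is a cyclic rotation of
$$\bar H_1H_3\bar H_2\cdot H_1\bar H_3H_2.$$
Close up each of the six factors by appending its reflection. The first three give translates $T_1^+,T_3^+,T_2^+$ of the $T_j$, and the last three give translates $T_1^-,T_3^-,T_2^-$. Call the original factor the *outer half* of the copy, and the appended one its *inner half*.

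The sum of the three loops $T_j^+$ is $\bar H_1H_3\bar H_2\cdot H_2\bar H_3H_1$. By Definition 2.1 and (2),
$$\bar H_3=\bar x_2^{-1}\varepsilon^{-1}\bar x_1\,\bar H_0\,y_2\varepsilon^{-1}y_1^{-1}.$$
Cancelling $\bar x_2$ and $y_1$ gives
$$H_2\bar H_3H_1\simeq(y_2\varepsilon^{-2}\bar x_1)\,\bar H_0\,(y_2\varepsilon^{-2}\bar x_1). \tag{4}$$
Adding two holes turns the right side into $R_3\bar H_0R_3$. Likewise the $T_j^-$ give $R_3^{-1}H_0R_3^{-1}$. Therefore
$$Q\simeq\sum_{j=1}^3(T_j^++T_j^-)-T_0+\text{four holes}. \tag{5}$$
Here $T_0$ is centered in $Q$, and the holes lie at the midpoints of the inner halves of $T_1^\pm$ and $T_2^\pm$. If one of these four copies is null, it cancels its hole.

**Step 2: diagonal triples.** Here $Q$ bounds a unit cell and $\mathcal L=\mathbb Z^2$, so we need only show that the weight vanishes. At the root, $Q=\mathbf s'^{-1}\varepsilon^{-3}\mathbf w'\mathbf s'\varepsilon^{-3}\mathbf w'^{-1}$ has weight
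$$\frac{Y(1-X)}{X(Y-1)}+\frac{Y-1}{1-X}=\frac{Y\Delta}{(1-X)(Y-1)}=0.$$
For later diagonal triples, use (5).

For all other triples we add three assertions to the induction. They concern each proper copy $T$ among the $T_j^\pm$.

- (i) $T\subset Q$, and its inner half meets $\partial Q$ only at its endpoints.
- (ii) $D_Q=D_T$ in the interior of $T$.
- (iii) Suppose $\operatorname{out}_F\le D_Q$ at the points of $F$ interior to $Q$. If $F\cap\partial Q$ lies in the outer half of $T$ with its endpoints removed, then $F$ misses the inner half of $T$.

If $\tau$ is not diagonal and $T_0$ is proper, then the parent of $\tau$ is not diagonal either. So these assertions are available for $T_0\subset T_3$.

**Step 3: the curve is simple.** Attach $T_2^+$ and $T_1^+$ to $T_3^+$ along the arcs $\bar x_2$ and $y_1$ cancelled in (4), ignoring null copies. We call these arcs *spurs*. The result is an abstract disc $A^+$ made of unit squares, whose boundary word is that of $\bar H_1H_3\bar H_2\cdot R_3\bar H_0R_3$.

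Form $A^-$ in the same way. If $T_0$ is proper, remove from $A^-$ the copy of $T_0$ in $T_3^-$ whose outer half is the middle arc of $R_3^{-1}H_0R_3^{-1}$. By (i), a disc remains. Its boundary contains the arc $(R_3\bar H_0R_3)^{-1}$, which has positive length. Glue it to $A^+$ along this arc. We obtain an abstract disc with boundary word (3).

All three $S_j$ are nonempty, so identifying opposite sides in (3) gives a torus. Its squares are glued by translations, so the number of corners at each vertex is a multiple of four. By Euler's formula, each of these numbers is exactly four. The torus is therefore flat, and its universal cover is the square grid. The closed disc embeds in this cover, just as a hexagon does in the hexagonal tiling. This proves that the curve is simple. Assertions (i) and (3) follow from the gluing.

By (2), the new pair of $\tau_3$ satisfies $y_3'\varepsilon^{-1}\bar x_3'=R_1R_3^{-1}R_2$. Thus $Q$ is also a cyclic rotation of $R_1R_3^{-1}R_2R_1^{-1}R_3R_2^{-1}$. Here opposite sides differ by the vectors $\pm is_j$, and the same torus argument proves (1).

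**Step 4: the function $D_Q$.** Define $D_Q$ by the right side of (5), replacing each tile by its function $D$. The proper copies have disjoint cells, except that $T_3^+$ and $T_3^-$ share exactly the cells of $T_0$. Hence (ii) for $T_3$ gives both $D_Q\ge0$ and (ii) for $Q$.

Call the two arcs $R_3$ *trunks*. Each runs from $\partial Q$ to $T_0$, and each spur runs from $\partial Q$ to a trunk. No point of a trunk or spur is interior to a copy. Outside the interiors of the copies, $D_Q$ consists of one unit at the inner end of each spur and, if $T_0$ is null, one unit where the trunks meet. These points are interior to $Q$.

**Step 5: assertions (2) and (iii).** In both situations, $F$ misses the endpoints of all outer halves. An interior point $x$ with more than $D_Q(x)$ neighbors outside $F$ is itself outside $F$. Apply this along the spurs and then along the trunks, moving inward. Each point has a predecessor outside $F$, and one further such neighbor for each unit of $D_Q$. So $F$ misses the spurs and trunks, which contain the inner halves of $T_1^\pm$ and $T_2^\pm$.

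The rest of the inner half of $T_3^+$ is the arc $\bar H_0$. This is the inner half of $T_0$ inside $T_3^-$. If $F$ misses the outer half of $T_3^-$, then $F\cap\partial T_3^-$ lies in the open arc $H_0$, and (iii) for $T_3$ shows that $F$ misses $\bar H_0$. The same holds with the signs exchanged. This proves (iii).

In the situation of (2), it follows that $F$ misses the boundary of every copy. We finish by applying (2) to each copy. ∎

## 3. The Sandpile Boundary Value Problem

Write $n=2N_0+\gamma$ with $\gamma\in\{1,2\}$, and translate $n\overline\Omega$ to $\Sigma=[-N_0-\gamma,N_0]^2$. From now on a *site* is a lattice point interior to $\Sigma$.

The next proposition is the maximum principle of [9, 10] in the form we need. Its last hypothesis is Dhar's criterion for recurrence [5].

**Proposition 3.1.** *Let $\eta\ge0$ be an integer-valued function on the sites. Suppose that $2-\eta$, extended by suitable integers on $\partial\Sigma$ and by zero outside $\Sigma$, vanishes in $K$. Suppose also that no nonempty set $F$ of sites has $\operatorname{out}_F\le\eta$ on $F$. Then $\Delta u_n=2-\eta$ at every site.*

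*Proof.* The extension equals $\Delta u$ for a finitely supported integer-valued $u$. By considering the extreme rows and columns of its support, we see that $u$ is supported on the sites. Thus $u$ satisfies (1), and $u\ge u_n$.

If $u-u_n$ had a positive maximum, the set $F$ on which it is attained would consist of sites. On $F$ we would have
$$\operatorname{out}_F\le\Delta(u_n-u)\le\eta,$$
which is excluded. ∎

We now construct $\eta$. For a triple $\tau$, put
$$a_j=\bar y_j^{-1}\bar y_{j-1}\varepsilon,\qquad b_j=x_{j+1}x_j^{-1}\varepsilon,\qquad c_j=a_jb_j,\qquad\alpha_j=z(a_j),\qquad\beta_j=z(b_j).$$
Since $c_j=\bar y_j^{-1}\bar R_jx_j^{-1}\varepsilon$, Proposition 2.2 gives
$$a_jb_j=\varepsilon e_j\varepsilon=x_{j+1}H_j\bar y_{j-1}\varepsilon,\qquad b_ja_j=x_{j+1}\bar H_j^{-1}\bar y_{j-1}\varepsilon. \tag{6}$$
In particular $\alpha_j+\beta_j=s_j$.

**Definition 3.2.** A *hexagon* with triple $\tau$ and size $N\ge0$ is the loop
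$$(a_1^Nb_1^N\varepsilon)(a_2^Nb_2^N\varepsilon)(a_3^Nb_3^N\varepsilon),$$
started at a point $o_1$. Its *corners* are given by $o_{j+1}=o_j+Ns_j$, and its *apexes* are $A_j=o_j+N\alpha_j$. A hexagon of size $0$ is a hole, which we call a *leaf*.

If $N\ge1$, write $N=3M+\kappa$ with $\kappa\in\{1,2,3\}$. For $0\le l\le M$ and $0\le t\le\kappa$, set
$$J_j(l,t)=o_j+M\alpha_j+(M+t)s_j+l\,is_j.$$
For $t<\kappa$, let $Q_j(l,t)$ be the copy of $Q$ with $(j+1)$-mark at $J_j(l,t)$. Its $(j-1)$-mark is at $J_j(l,t+1)$. The *pieces* of the hexagon are as follows.

- **Staircases.** For each $j$, the copies of $T_j$ marked at $A_j-m\alpha_j+l\beta_j$, where $m,l\ge1$ and $m+l\le N-M$.
- **Children.** For each $j$, the hexagon with triple $\tau_j$ and size $M$ whose $j$-th corner is $J_{j-1}(0,0)$.
- **Arms.** The tiles $Q_j(l,t)$ with $l<M$.
- **Seams.** For each $j$, each $l<M$ and each $0<t<\kappa$, holes at $J_j(l,t)$ and $J_j(l,t)+\sigma_j$, and the copy of $T_j$ marked at $J_j(l+1,t)$.
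- **Core.** The tiles $Q_1(M,0)+as_1+bs_2$ with $0\le b\le a<\kappa$. Regard them, by (3), as a triangular array of six-sided figures, and add a hole at each corner shared by two or three figures. When $S_1$ is empty, its two ends still count as different corners.

**Proposition 3.3.** *A hexagon of positive size is equivalent to the sum of its pieces.*

*Proof.* By (6), replacing a factor $a_jb_j$ that starts at $v$ by $b_ja_j$ subtracts the copy of $T_j$ marked at $v+\beta_j$. Subtracting the staircases therefore turns each $a_j^Nb_j^N$ into $a_j^Mc_j^{2M+\kappa}b_j^M$.

Put
$$I_j=S_j\varepsilon\bar x_j\bar y_j\varepsilon,\qquad O_j=x_jy_j\varepsilon S_j^{-1}\varepsilon.$$
Their displacements are $is_j$ and $-is_j$. By Definition 2.1 and (2), the three pairs $(a,b)$ of $\tau_3$ are
$$(c_1,b_1),\qquad(a_2,c_2),\qquad(I_2,O_1), \tag{7}$$
and cyclically for the other children. Subtracting the third child thus replaces $c_1^Mb_1^M\varepsilon a_2^Mc_2^M$ by $\varepsilon^{-1}O_1^{-M}I_2^{-M}\varepsilon^{-1}$. The corners of this child are $J_1(0,\kappa)$, $o_2$ and $J_2(0,0)$. After subtracting all three children we are left with
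$$\prod_{j=1}^3I_j^{-M}E_jO_j^{-M},\qquad E_j=\varepsilon^{-1}c_j^\kappa\varepsilon^{-1}=e_j(\varepsilon^2e_j)^{\kappa-1}.$$
The $j$-th factor runs from $J_j(M,0)$ to $J_j(M,\kappa)=J_{j+1}(M,0)$.

Next we have
$$I_1^{-1}e_1O_1^{-1}=\varepsilon^{-1}\bar y_1^{-1}\bar x_1^{-1}\Big[\varepsilon^{-1}S_1^{-1}\varepsilon^{-1}S_3\varepsilon^{-1}S_2^{-1}\varepsilon^{-1}S_1\varepsilon^{-1}\Big]y_1^{-1}x_1^{-1}.$$
Subtract the copy of $Q$ that contains this $e_1$. By (3), the bracket becomes $S_2^{-1}\varepsilon S_3=\bar x_1\bar y_3\varepsilon x_2y_1$. The whole path then reduces to $\varepsilon^{-1}a_1b_1\varepsilon^{-1}=e_1$. Also,
$$O_1\varepsilon^2I_1=x_1y_1\varepsilon\,(S_1^{-1}\varepsilon^3S_1)\,\varepsilon\bar x_1\bar y_1\varepsilon.$$
This reduces to $\varepsilon^2$ when we subtract $T_1$ and holes at $-is_1$ and $2p_1$. Since
$$I_1^{-1}E_1O_1^{-1}\simeq(I_1^{-1}e_1O_1^{-1})\big(O_1\varepsilon^2I_1\cdot I_1^{-1}e_1O_1^{-1}\big)^{\kappa-1},$$
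subtracting one row of the arm and of its seams turns $I_1^{-1}E_1O_1^{-1}$ into $E_1$. Doing this $M$ times for each $j$ leaves $E_1E_2E_3$.

Finally, add up the core tiles. Shared sides cancel, and a corner belonging to $h$ tiles receives weight $-h/3$. The loop $E_1E_2E_3$ has the same remaining sides, with corner weights $-1/3$, $1/3$ and $0$ for $h=1,2,3$. The difference is exactly the holes of the core. ∎

Start with the root triple, size $N_0$ and $o_1=iN_0$, and decompose repeatedly until only tiles and holes remain. Take the four images of this collection under the reflections in the two midlines of $\Sigma$.

The part of $\Sigma$ between the four images of $[0,N_0]^2$ is the *cross*. Tile it by unit cells. If $\gamma=2$, add a hole at each site of each midline, so that the center receives two. At each site, let
$$\eta=\sum_{\text{tiles }T}D_T+\text{the number of holes}. \tag{8}$$
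For example, when $n=11$ the values of $\eta$ on $\{0,\dots,4\}^2$, with the origin at lower left, are
$$\begin{matrix}0&3&0&1&0\\0&1&0&2&1\\0&0&2&0&0\\0&0&0&1&3\\0&0&0&0&0\end{matrix}$$

**Proposition 3.4.** *The proper tiles tile $\Sigma$, and $\eta\ge0$. A suitable extension of $2-\eta$, as in Proposition 3.1, vanishes in $K$.*

*Proof.* Write $N=N_0$. At the root,
$$a_1=\varepsilon\mathbf s\varepsilon^2\langle\tfrac1{X-1}\rangle,\qquad a_2=\mathbf s^{-1},\qquad a_3=\langle\tfrac{-1}{X-1}\rangle,$$
$$b_1=\langle\tfrac1{Y-1}\rangle\varepsilon\mathbf w^{-1}\varepsilon^2,\qquad b_2=\langle\tfrac{-1}{Y-1}\rangle,\qquad b_3=\varepsilon^{-1}\mathbf w\varepsilon.$$
So the root hexagon runs counterclockwise around $[0,N]^2$. Comparing winding numbers in Proposition 3.3 shows that its proper tiles tile this square.

If $T_j$ is null in a hexagon, then by (7) and induction the path $a_j^Nb_j^N$ of that hexagon lies on the right or top side of $[0,N_0]^2$. So does its $j$-th staircase. Any other null tile belongs to a seam and sits on the hole at $J_j(l,t)+\sigma_j=J_j(l+1,t)$. Thus $\eta\ge0$. Every hole lies on a proper tile or on $\partial\Sigma$, so all pieces lie in $\Sigma$.

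Put $G_X=1+\dots+X^{N-1}$ and $G_Y=1+\dots+Y^{N-1}$. In the weight of the root hexagon, the factors $\varepsilon$ contribute $1$ at each point of the left and bottom sides. The steps $\mathbf s^{\pm1}$ contribute $(1+XY)G_XG_Y$. The remaining factors contribute
$$\frac{G_Y-NX^NY^N}{X-1}+\frac{G_X-NX^NY^N}{Y-1}.$$
Using $\frac1{X-1}=\frac{X^N}{X-1}-G_X$ and its analogue for $Y$, we find that the total is
$$\mathbf 1_{\text{top and right sides}}+\frac{X^N}{X-1}(G_Y-NY^N)+\frac{Y^N}{Y-1}(G_X-NX^N).$$

Let $U_X=\sum_{-N-\gamma<m<N}X^m$ and $V_X=\sum_{-\gamma<m<0}X^m$. Adding the image under $X^m\mapsto X^{-\gamma-m}$ turns $X^N/(X-1)$ into $U_X$, and turns $G_X$ into $U_X-V_X$. Up to an integer-valued function on $\partial\Sigma$, the four quadrants therefore have total weight
$$2U_XU_Y-U_XV_Y-V_XU_Y.$$
The holes of the cross cancel the last two terms, and $U_XU_Y$ is the indicator of the sites. ∎

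## 4. Main results

We first group the tiles into patches. Define sets $\lambda_N$ of pairs of positive integers as follows. Let $\lambda_0=\emptyset$. For $N=3M+\kappa$, put $h=m+l-(N-M)$ and let
$$(m,l)\in\lambda_N\iff h\le0,\ \text{ or }\ (h,l)\in\lambda_M,\ \text{ or }\ (m,h)\in\lambda_M. \tag{9}$$
By induction, $\lambda_N\subset\{m+l\le N\}$, and $\lambda_N$ is closed under decreasing either coordinate to a positive value.

Fix a hexagon and an index $j$. Collect its $j$-th staircase and those of all descendants in which $T_j$ has not been replaced. By (7), these are the copies of $T_j$ marked at
$$A_j-m\alpha_j+l\beta_j,\qquad(m,l)\in\lambda_N. \tag{10}$$

**Definition 4.1.** A *wing* is the family (10) for the root with $j=1$, or for the $j$-th child of a hexagon. The *central patch* consists of the cross and the four root wings. It has depth $0$, and its pattern is the constant $2$.

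The *patch* of a hexagon of positive size consists of its core, arms and seams, and the wings of its three children. Its depth is one more than the generation of its triple, the root having generation $0$. Its pattern is
$$P=2-\sum_{v\in\mathcal L}D_Q(\,\cdot-v).$$

Each wing is part of a periodic tiling by translates of one tile. For the wing of a child, the tiles with coordinates $(m,0)$ and $(0,l)$, where $0\le m,l\le M$, belong to the arms or core of its patch. For a root wing, the corresponding tiles belong to the cross.

The limiting version of (9) is the smallest set $\Lambda\subset[0,\infty)^2$ that contains $(m,l)$ whenever, with $h=m+l-\frac23$,
$$h<0,\ \text{ or }\ 3(h,l)\in\Lambda,\ \text{ or }\ 3(m,h)\in\Lambda.$$
It lies in $\{m+l<1\}$ and is closed under decreasing coordinates, so its boundary has length at most $4$. The three cases are disjoint. Hence $|\Lambda|=\frac29+\frac29|\Lambda|$, which gives $|\Lambda|=\frac27$.

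**Definition 4.2.** Run the recursion for corners and apexes with $(N,M,\kappa)$ replaced by $(\nu,\nu/3,0)$. Start from $\nu=n/2$, with $A_1$ at the center of the square. A *limit wing* is obtained from (10) by replacing $\lambda_N$ with $\nu\Lambda$. Number the patches of this infinite recursion in order of depth. Let $n\Omega_k$ be the interior of the union of the limit wings of the $k$-th patch, and let $P_k$ be its pattern.

The sets $\Omega_k$ do not depend on $n$. The limit wings of a patch have a common apex and are separated by three segments, or by four in the central patch. The new corners in the limit recursion are $\frac13\big((1+i)o_j+(1-i)o_{j+1}+o_{j+2}\big)$. This is the iterated function system of [10, Section 4], so these are the patches considered there.

**Theorem 4.3.** *There are universal constants $C,\delta>0$ such that the following hold for all $n$ and $k$.*

*(a) At every site, $\Delta u_n=2-\eta$, with $\eta$ given by (8).*

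*(b) The $\Omega_k$ are disjoint open subsets of $\Omega$, and $|\Omega\setminus\bigcup_{j\le k}\Omega_j|\le k^{-\delta}$. For $1<r<n$, the pattern $P_k$ $r$-matches $\Delta u_n$ at all but a fraction $Ck^Cr/n$ of the sites of $n\Omega_k$.*

*(c) If $n$ is a power of three, then $\Delta u_n$ equals a single translate of $P_k$ at all sites interior to the $k$-th patch. The patches tile the square, and the $k$-th contains every point of $n\Omega_k$ at distance more than $Ck^C$ from $\partial(n\Omega_k)$.*

Since $Ck^C\le L^k$ for a suitable $L$, parts (b) and (c) answer the two problems of [10]. The order $r/n$ cannot be improved, because for even $n$ the midlines are defects in the central patch.

To prove (a), it remains to check the last hypothesis of Proposition 3.1. We first determine which tiles touch each hole (Lemma 4.4), and then examine the tiles in a suitable order (Lemma 4.5). Lemma 4.6 compares wings with their limits.

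Call a hole that lies at a site and comes from a hexagon a *junction*. Each junction has three *members*, which are tiles passing through it.

- **(J1)** For a leaf, the copies of $T_1,T_2,T_3$ marked at it.
- **(J2)** For $J_j(l,t)$, with $l\le M$ and $0<t<\kappa$, the tiles $Q_j(l,t-1)$ and $Q_j(l,t)$, and the copy of $T_j$ marked there.
- **(J3)** For $J_j(l,t)+\sigma_j$, with $l<M$ and $0<t<\kappa$, the same two copies of $Q$, and the copy of $T_j$ marked at $J_j(l+1,t)$.
- **(J4)** For a corner of three core tiles, those three tiles.

In two degenerate cases we merge junctions.

First, suppose $T_j$ is null. Then $J_j(0,t)\in\partial\Sigma$. For $l\ge1$, the point $J_j(l,t)$ carries a null tile and junctions of types (J2) and (J3). We count these together as one junction with one hole. Its members are the four copies of $Q$ involved.

Second, suppose $\tau$ is diagonal, so that $S_1$ is empty. The junctions of types (J2) and (J3) with $j=1$, together with those of type (J4), coincide in pairs at the two ends of a side $S_1$. Each pair is a *double junction*, with two holes and four unit cells as members. The double junctions are the points $J_1(l,t)$ with $0<t<\kappa$ and, when $\kappa=3$, one further point of the core.

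**Lemma 4.4.** *The members of a junction belong to the tiling of $\Sigma$, and no other proper tile contains the junction. A wing tile is a member of at most one junction, and a cell of the cross is a member of none. An arm or core tile is a member of a leaf only at a point $J_j(0,0)$ or $J_j(0,\kappa)$ of its own hexagon. The members of a leaf lie in three different patches.*

*Proof.* Call the copies of $T_j$ marked at $o_j$ and $o_{j+1}$ the *end tiles* of a hexagon. The proper end tiles of the root are cells of the cross, marked on $\partial\Sigma$. A hexagon of positive size passes each end tile to exactly one child, at the same corner. The other end tiles of its children are $Q_j(0,0)$, $Q_j(0,\kappa-1)$ and, if $M\ge1$, the staircase tiles marked at $J_j(0,0)$ and $J_j(0,\kappa)$.

By induction, every proper end tile belongs to the tiling. It lies in the patch of the last ancestor at which its index was replaced, or in the central patch if there is none. A leaf with a null end tile lies on $\partial\Sigma$. A staircase tile marked at $J_j(0,t)$ is passed to one leaf if $t\in\{0,\kappa\}$, and otherwise is a member of one junction of type (J2). No other staircase tile is a member of a junction.

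It remains to show that the members cover the four cells at a junction. A merged junction has four distinct members, so this is clear.

Otherwise all $S_j$ are nonempty. Up to a point reflection, the $j$-th member is either $T_j$ marked at the junction or $Q$ with its $j$-mark there. We have $S_{j+1}=x_jy_{j-1}$ and $S_{j-1}=\bar y_j^{-1}\bar x_{j+1}^{-1}$. So in both cases the $j$-th member fills the counterclockwise sector from the first edge of $S_{j+1}$ to the first edge of $S_{j-1}$. These three sectors cover a neighborhood of the junction. ∎

**Lemma 4.5.** *If $F$ is a set of sites with $\operatorname{out}_F\le\eta$ on $F$, then $F$ is empty.*

*Proof.* Call a point or a tile *safe* if it misses $F$. Points of $\partial\Sigma$ are safe, and so is any site $x$ with more than $\eta(x)$ safe neighbors. Inside a proper tile $T$ we have $\eta=D_T$. On $\partial T$, the function $\eta$ counts holes, with the merging convention above. We use the following rule.

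> If $\partial T$ contains a safe point, and at most one hole lies at points of $\partial T$ not yet known to be safe, then $T$ is safe.

Indeed, if $F$ met the cycle $\partial T$, then at least two edges of the cycle would leave $F$. This requires at least two holes on $F\cap\partial T$. So $F$ misses $\partial T$, and Proposition 2.3(2) applies. Lemma 4.4 tells us which holes lie on each tile.

**The cross.** The sites on the inner sides of the four quadrants carry no holes, and these sides reach $\partial\Sigma$. They are therefore safe. If $\gamma=2$, each site of a midline other than the center has one hole and two safe neighbors. The center then has four safe neighbors. So the cross is safe.

**A wing.** Suppose the tiles with coordinates $(0,l)$ are safe. The tile $(m,l)$ touches the tile $(m-1,l)$ and is a member of at most one junction. So we can apply the rule in order of increasing $m$.

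We must postpone the cells marked at the double junctions $J_1(0,t)$ of a diagonal hexagon. They have coordinates $(M+\kappa-t,M+t)$ with $0<t<\kappa$. By (9), they are last in their rows, so no other wing tile depends on them.

We treat the central patch in this way, and then the other patches in order of depth. Consider a hexagon of positive size. Each point $J_j(0,t)$ lies on $\partial\Sigma$, lies on a wing tile already treated, or is a corner of the hexagon. A corner lies on $\partial\Sigma$ or is a point $J(0,0)$ or $J(0,\kappa)$ of an ancestor. Thus all the $J_j(0,t)$ are safe, apart from the postponed double junctions.

**Arms and seams.** Exclude for now the case $j=1$ of a diagonal triple. Proceed through $l=0,\dots,M-1$, assuming that the junctions $J_j(l,t)$ are safe.

The outer tiles $Q_j(l,0)$ and $Q_j(l,\kappa-1)$ each contain a safe point, since they touch the preceding row or contain $J_j(0,0)$ or $J_j(0,\kappa)$. Each has at most one remaining hole, of type (J3). So they are safe. Because $\kappa\le3$, they contain all junctions of type (J3) in this row.

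The rule now applies to the middle tile, if there is one, and to the proper seam tiles. Hence the junctions $J_j(l+1,t)$ are safe. If $T_j$ is null, these are the junctions of type (J3) just treated.

**The core of a nondiagonal hexagon.** Only junctions of type (J4) remain. Each corner tile of the array contains a safe point and at most one such junction, so it is safe. If $\kappa=3$, only the central junction is then left, and the rule applies to the other three tiles.

**The diagonal case.** Treat the arms $j=2,3$ as above. Then consider $v=J_1(l,t)$, with $0<t<\kappa$, in the order $l=0,\dots,M$. The cell $T_1$ marked at $v$ forms a domino with $Q_1(l,0)$ if $t=1$, and with $Q_1(l,2)$ if $t=2$.

The other five vertices of this domino form a path. The path contains a safe point, namely $J_1(l-1,t)$ if $l\ge1$, and $J_1(0,0)$ or $J_1(0,\kappa)$ if $l=0$. Any junction on the path is one of these points or a point $J_2(M,\cdot)$ or $J_3(M,\cdot)$, and is already safe. So all five vertices are safe. Then $v$ has three safe neighbors and two holes, and it is safe too.

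If $\kappa=3$, the last double junction has the four safe neighbors $J_1(M,1)$, $J_1(M,2)$, $J_2(M,2)$ and $J_3(M,1)$. All holes on the arms, seams, core and postponed cells are now at safe points. These tiles form a connected set containing safe points, so the rule makes them all safe.

In both cases we finish the patch by treating its three wings. Every proper tile is eventually safe. ∎

**Lemma 4.6.** *There is a universal $C$ such that, in a patch of depth $d$, the following hold with $C_d=C^{d+1}$. Every point of a limit wing at distance more than $C_d$ from its boundary lies in the corresponding wing. If $n$ is a power of three, every point of $n\Omega_k$ at distance more than $C_d$ from its boundary lies in the patch.*

*Proof.* Corresponding sizes satisfy $0\le\nu-N\le\frac32$. This holds at the root and is preserved, since $\frac\nu3-M=\frac13(\nu-N+\kappa)$. It follows that $|N-M-\frac23\nu|\le1$.

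We claim that for integers $m,l\ge1$,
$$(m+1,l+1)\in\nu\Lambda\implies(m,l)\in\lambda_N. \tag{11}$$
This is vacuous for $N=0$. For $N\ge1$, we may assume that $h$ in (9) is positive. Then $h^*=m+l+2-\frac23\nu\ge h+1$. So $\frac\nu3\Lambda$ contains $(h^*,l+1)$ or $(m+1,h^*)$, and hence contains $(h+1,l+1)$ or $(m+1,h+1)$. Induction proves (11).

The words $x_j,y_j$ in generation $d$ have length at most $3^d$. Thus the diameters of tiles, the vectors $\alpha_j,\beta_j$, and the distances between corresponding apexes of the two recursions are all $O(3^d)$. If the discrete recursion has already stopped, then $\nu\le\frac32$ and the lemma is vacuous.

Otherwise, extend the wing to a periodic tiling, and let $(m,l)$ be the coordinates of a tile containing the given point. The points with limit coordinates $(m,l)$ and $(m+1,l+1)$ are within $C_d$ of the given point. They are therefore interior to the limit wing, and (11) applies.

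If $n$ is a power of three, then $N_0=1+3+3^2+\cdots$, so every $\kappa$ equals $1$. There are no seams, and each core is a single tile. All tiles of a noncentral patch are translates of its core by $\mathcal L$. The three cones spanned by pairs of the vectors $-is_j$ cover $\mathcal L$, so we can repeat the argument with $m,l\ge0$. If $l=0$, then $m+2<\frac\nu3\le M+\frac32$, and the tile lies in an arm or the core. The case $m=0$ is the same. In the central patch, the cross plays the role of the arms. ∎

*Proof of Theorem 4.3.* Part (a) follows from Propositions 3.1 and 3.4 and Lemma 4.5.

By Lemma 4.6, each compact subset of the interior of a rescaled limit wing is covered by the rescaled wing for large $n$. Hence the $\Omega_k$ are disjoint subsets of $\Omega$.

Let $\pi_d$ and $\omega_d$ be the sums of $|T_1|+|T_2|+|T_3|$ and of $|Q|$ over the triples of generation $d$. Then $\pi_0=\omega_0=1$, and Proposition 2.3(3) gives
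$$\pi_{d+1}=2\pi_d+3\omega_d,\qquad\omega_{d+1}=3\pi_d+6\omega_d.$$
We have $|\Omega_1|=\frac27$. Since $\mathcal L$ has covolume $|Q|$, a set $\Omega_k$ of depth $d\ge1$ has area $\frac3{14}9^{-d}|Q|$. By induction, the area not covered by the sets of depth at most $d$ is
$$\frac{3\pi_d+7\omega_d}{14\cdot9^d}=O\!\left(\Big(\frac{4+\sqrt{13}}9\Big)^d\right).$$
There are $2\cdot3^d-1$ such sets, and the uncovered area is at most $\frac57$. This gives the area bound in (b) for some $\delta>0$.

By Lemma 4.4 and the list of junctions, no junction has all its members in one wing. Hence, by (a), $\Delta u_n$ equals one translate of $P_k$ at all sites interior to a wing. By Lemma 4.6, matching can then fail at a site of $n\Omega_k$ only within distance $C_d+r+2$ of the boundary of one of its limit wings.

These boundaries are at most four closed curves, each of length $O(3^dn)$. After enlarging $C$, the number of such sites is at most $C^{d+1}rn$. If $n\ge C^{d+1}$, then $n\Omega_k$ contains at least $9^{-d}n^2/10$ sites. For smaller $n$ the desired bound is trivial. Since $d\le1+\log_3k$, this proves (b).

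If $n$ is a power of three, the only holes are leaves. By Lemma 4.4, none is interior to a patch. The tiles of a patch belong to one periodic tiling, so (c) follows from (a) and Lemma 4.6. ∎

Part (a) extends to a rectangle of height $n$ and width $n'\ge n$. Use the same four quadrants, now separated horizontally by $\gamma'=n'-2N_0$. Put one hole at each site with first coordinate in $(-\gamma',0)$, and one more at each site with second coordinate in $(-\gamma,0)$. Proposition 3.4 holds with $\gamma'$ in the definitions of $U_X$ and $V_X$.

In Lemma 4.5, only the treatment of the cross changes. The sites of the vertical band that carry one hole become safe column by column, working inward from the top and bottom, since each has two safe neighbors. If $\gamma=2$, the sites of the middle row then become safe from left to right, since each has three. Thus (8) gives the all-ones sandpile on every rectangle.

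## 5. Open Questions

The identity element of the square solves (1) with $2$ replaced by $3$, and our theorem does not cover it. Kaiser [6] recently proved that on large boxes of even side it contains a macroscopic central square without defects. Are the defects in its other patches one-dimensional?

Proposition 3.3 uses only the palindrome relations, so it may apply to triangular regions of the identity element or of the single-source sandpile. What is missing there is exact knowledge of the boundary data of such a region. One may also ask which other periodic graphs admit a root triple over the field defined by their Laplacian.

## 6. Acknowledgments

Besides [4, 8, 9, 10], the proof borrows three ideas. Boundary factorizations such as (3) for tilings by translation are due to Beauquier and Nivat [2]. The use of Laurent polynomials modulo $\Delta$ for sandpiles appears in the work of Schmidt and Verbitskiy [11]. Bou-Rabee [3] used recursively defined boundary words to glue odometers on the $F$-lattice.
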